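\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dom}{\mathsf{dom}}
\newcommand{\red}{\mathsf{red}}
\newcommand{\com}{\mathsf{com}}
\newcommand{\rest}{\mathsf{rest}}
\newcommand{\vstart}{\mathsf{start}}
\newcommand{\vend}{\mathsf{end}}
\newcommand{\bound}{\boldsymbol{B}}
\newcommand{\FG}{\mathbb{F}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PR}[1]{{\normalfont\bfseries P#1}}
\newcommand{\cls}[1]{{\normalfont\textsc{#1}}}

\begin{document}

\title[One-way definability through the free group]
{One-way definability of two-way transducers through the free group}
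\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Two-way transducers, One-way definability, Idempotent loops, Free group}

\begin{abstract}
Baschenis, Gauwin, Muscholl and Puppis proved that one can decide in doubly
exponential space whether a functional two-way transducer has an equivalent
one-way transducer, and build the latter in triply exponential time, with one
exponential less for sweeping transducers. We give a short and self-contained
proof of their theorem. The analysis of periodic outputs and of run
decompositions is replaced by one equation in the free group, which says that
two deletions of loops affect the output independently. The proof handles all
two-way transducers at once. It yields polynomial space for the decision
problem and doubly exponential time for the construction, and both bounds
match the known lower bounds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

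A finite automaton gains no expressive power from moving its head in both
directions~\cite{RS59,She59}. A finite transducer does, since it can then copy
or reverse its input. The price is that the input must be kept in memory,
whereas a one-way transducer reads each letter once. The \emph{one-way
definability} problem asks whether the function computed by a given two-way
transducer can also be computed by a one-way transducer, possibly a
non-deterministic one.

Filiot, Gauwin, Reynier and Servais~\cite{FGRS13} solved the problem with a
non-elementary algorithm and showed that it is \cls{PSpace}-hard. Baschenis,
Gauwin, Muscholl and Puppis~\cite{BGMP18} obtained elementary bounds:
\cls{2ExpSpace} for the decision and \cls{3ExpTime} for the construction, and
one exponential less for sweeping transducers. Their proof explains how a
two-way run can be simulated. It locates the inversions of the run, shows that
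they enclose periodic outputs, merges overlapping inversions into blocks, and
simulates separately the blocks and the diagonals between them.

This paper gives a proof that needs none of these steps. Deleting a loop from
a run multiplies the output, on the left, by an element of the free group. We
show that a transducer is one-way definable exactly when, for suitable loops,
this element does not change if a second loop is deleted further to the right.
The condition is necessary by the pigeonhole principle and a fact about powers
of $2\times2$ matrices. It is sufficient because it lets a one-way transducer
work with short versions of the past and of the future of its input. Being an
equation, it can be tested by linear algebra.

No periodicity argument, factorization forest or separate treatment of
sweeping transducers is involved. Beyond textbook facts, the only result used
without proof is Sanov's matrix representation of the free group. The
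construction takes doubly exponential time for all two-way transducers, and
the test takes polynomial space. As far as we know the second bound is new. It
makes one-way definability \cls{PSpace}-complete.

\subsection*{Related work}
The closest work is~\cite{BGMP18}, together with a later refinement that saves
an exponential in the general case by means of Jecker's Ramsey
theorem~\cite{MP19,Jec21}. The idea of pumping two loops and comparing with an
equivalent one-way transducer comes from~\cite{FGRS13,BGMP18}.

Several of our tools are known in other forms. We describe runs by crossing
sequences~\cite{HU79} and by the copyless register updates of Alur and
\v{C}ern\'y~\cite{AC10}. Lemma~\ref{lem:ramsey} is an easy instance of the
phenomenon studied in~\cite{Jec21}, and we prove it directly.
Lemma~\ref{lem:pumping} is a variant of the pumping of idempotent loops
in~\cite{BGMP18,FJLMPW24}, and Lemma~\ref{lem:powers} has counterparts for word
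equations~\cite{Kor98,Saa15}. Comparing outputs in the free group is familiar
from Choffrut's twinning property~\cite{Cho77}. Emitting longest common
prefixes relative to a look-ahead is the principle of the canonical bimachine
of Reutenauer and Sch\"utzenberger~\cite{RS91}. Our test adapts
Sch\"utzenberger's dimension argument~\cite{Sch61} and the use of Sanov's
matrices by Seidl, Maneth and Kemper~\cite{SMK18}. Finally, Jecker, Mazowiecki
and Purser~\cite{JMP24} follow a comparable plan for weighted automata: they
store a depumped input in the state, and they decide a pumping condition by a
zeroness test. What we add is the characterization in
Theorem~\ref{thm:characterization}, which makes these tools sufficient.

\subsection*{Overview}
Section~\ref{sec:preliminaries} turns runs into paths of a finite graph, and
Section~\ref{sec:overview} states the results. Section~\ref{sec:loops}
describes the loops that we delete. The equation is shown to be necessary in
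Section~\ref{sec:combinatorics} and sufficient in
Section~\ref{sec:characterization}. The algorithms are in
Section~\ref{sec:complexity}.

\section{Preliminaries}\label{sec:preliminaries}

We use the model of~\cite{BGMP18}. A \emph{two-way transducer}
$T=(Q,\Sigma,\vdash,\dashv,\Gamma,\Delta,I,F)$ has a finite set of transitions
$\Delta\subseteq Q\times\Sigma\times\Gamma^*\times Q\times
\{\mathsf{left},\mathsf{right}\}$. A transition specifies a source state, the
letter under the head, an output word, a target state and a move. Inputs begin
with $\vdash$, end with $\dashv$, and contain these markers nowhere else. No
transition moves left on $\vdash$. A run is \emph{successful} if it starts on
$\vdash$ in a state of $I$ and ends by moving right from $\dashv$ into a state
of $F$. Its output is the concatenation of the outputs of its transitions. The
inputs that have a successful run form the domain $\dom(T)$.

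The transducer is \emph{functional} if all successful runs on the same input
have the same output. It is \emph{one-way} if it has no left moves, and
\emph{sweeping} if it changes direction only on the markers. It is
\emph{one-way definable} if some one-way transducer is equivalent to it, that
is, has the same input-output pairs. We write $T'\subseteq T$ if every
input-output pair of $T'$ is one of $T$.

From now on $T$ is a functional two-way transducer with $n\ge1$ states. Its
size $|T|$ includes the lengths of the outputs of its transitions.
\emph{Exponential} means at most $2^{|T|^{O(1)}}$.

\subsection*{Crossing sequences}
A \emph{tile} is a non-empty sequence $t_1\cdots t_r$ of transitions that read
the same letter and have pairwise distinct sources, and such that $t_r$ moves
right. It stands for the successive visits of a run to one cell. A tile has two
\emph{crossing sequences}, both of odd length at most $2n-1$.
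\begin{itemize}
\item The left one lists the source of $t_1$ and then, for each left-moving
  $t_i$ in turn, the target of $t_i$ and the source of $t_{i+1}$.
\item The right one lists, for each right-moving $t_i$ in turn, the target of
  $t_i$ and, if $i<r$, the source of $t_{i+1}$.
\end{itemize}

We arrange the tiles in a graph of exponential size. Its set $V$ of vertices
contains the sequences of $2k-1$ states, for $1\le k\le n$, and we call $k$ the
\emph{width} of such a vertex. There are two more vertices, $\vstart$ and
$\vend$, of width~$1$. A tile that does not read a marker is an edge from its
left to its right crossing sequence. A tile that reads $\vdash$, and whose left
sequence is a single state of $I$, is an edge from $\vstart$ to its right
sequence. A tile that reads $\dashv$, and whose right sequence is a single
state of $F$, is an edge from its left sequence to $\vend$.

A \emph{path} is always a path of this graph, possibly empty. It \emph{reads}
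the word formed by the letters of its edges. A \emph{prefix} is a path that
begins at $\vstart$, a \emph{suffix} is a path that finishes at $\vend$, and a
\emph{complete} path is both.

\subsection*{Updates}
An \emph{update} from width $k$ to width $k'$ is a $k'$-tuple of words over
$\Gamma\cup\{X_1,\dots,X_k\}$ whose concatenation contains the variables
$X_1,\dots,X_k$ exactly once each, and in this order. By substitution, it maps
a $k$-tuple of words over $\Gamma$, called \emph{registers}, to a $k'$-tuple.
Updates are closed under composition.

The update of a tile is obtained as follows. Write $X_1$ followed by the
outputs of its transitions. Insert $X_{j+1}$ after the output of the $j$-th
left-moving transition, and end a component after the output of each
right-moving transition. For instance, three transitions that move right, left,
right and output $a,b,c$ give the update $(X_1a,\ bX_2c)$. The update of a path
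is the composition of the updates of its edges. For a complete path $\pi$, we
denote by $[\pi]\in\Gamma^*$ the result of applying its update to the empty
word~$\eps$.

\begin{lem}\label{lem:paths}
The words read by complete paths are exactly those of $\dom(T)$, and $[\pi]$ is
the output of $T$ on the word read by $\pi$.
\end{lem}

\begin{proof}
A shortest successful run on a given input never visits a cell twice in the
same state, so the transitions that it applies at each cell form a tile. A run
that leaves a cell on one side can only come back from that side. Hence the
right sequence of a tile and the left sequence of the next one both list the
states in which the run crosses the border between the two cells. The tiles
therefore form a complete path.

Conversely, take a prefix that finishes at $(q_1,\dots,q_{2k-1})$. By induction
on its length, its update maps $\eps$ to the outputs of $k$ partial runs on the
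word that it reads. The $j$-th of them leaves the word to the right in state
$q_{2j-1}$. It starts on $\vdash$ in a state of $I$ if $j=1$, and on the last
letter in state $q_{2j-2}$ otherwise. Indeed, when a tile is appended, the
first partial run fits before its first transition, and the $(j+1)$-th fits
between its $j$-th left-moving transition and the next transition. These are
the concatenations performed by the update of the tile. For a complete path,
the last step leaves a single run, which is successful and has output $[\pi]$.
\end{proof}

\subsection*{The free group}
We regard $\Gamma^*$ as a submonoid of the free group $\FG$ over $\Gamma$.
Sanov's theorem~\cite{San47} states that the matrices
$U=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$L=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ freely generate a
subgroup of $\mathrm{SL}_2(\mathbb Z)$. Let
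$M:\FG\to\mathrm{SL}_2(\mathbb Z)$ be the morphism that sends the $i$-th letter
of $\Gamma$ to $U^iL^i$, for $i=1,\dots,|\Gamma|$. In the image of a non-empty
reduced word, adjacent powers of the same matrix merge only in pairs, into
$L^{i-j}$ or $U^{j-i}$ with $i\ne j$. Thus $M$ is injective. Note also that
$M(w)$ has non-negative entries for all $w\in\Gamma^*$.

\section{One-way definability: statement and roadmap}\label{sec:overview}

An example shows what the free group detects.

\begin{exa}
The functions $f(a^k)=b\,a^ka^k$ and $g(a^k)=a^kb\,a^k$ are both computed by
reading the input twice. The first is one-way definable. The second is not,
because its range is not regular. The effect of one extra input letter is
\[
  f(a^{k+1})\,f(a^k)^{-1}=b\,a^2\,b^{-1},
  \qquad
  g(a^{k+1})\,g(a^k)^{-1}=a^{k+1}\,b\,a\,b^{-1}a^{-k}.
\]
For $f$ this effect does not depend on the rest of the input, although it is
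not a word. For $g$ it changes whenever another letter is deleted.
\end{exa}

We prove the following form of the main theorem of~\cite{BGMP18}.

\begin{thm}\label{thm:main}
Given a functional two-way transducer $T$, one can construct in \cls{2ExpTime}
a one-way transducer $T'$ such that:
\begin{enumerate}
\item $T'\subseteq T$,
\item $\dom(T')=\dom(T)$ if and only if $T$ is one-way definable,
\item whether $\dom(T')=\dom(T)$ can be decided in space polynomial in $|T|$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem~3.3 of~\cite{BGMP18} is the same statement with the bounds
\cls{3ExpTime} and \cls{2ExpSpace} in general, and \cls{2ExpTime} and
\cls{ExpSpace} for sweeping transducers. Both cases thus follow from
Theorem~\ref{thm:main}. A doubly exponential size for $T'$ cannot be
avoided~\cite[Proposition~3.5]{BGMP18}. When $T$ is not one-way definable our
$T'$ is empty, and we do not address the separate question of best
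under-approximations discussed in~\cite[Remark~3.4 and Corollary~8.7]{BGMP18}.
\end{rem}

\subsection*{Roadmap}
Let $u,u'$ be prefixes that finish at some vertex, and let $z,z'$ be suffixes
that begin at that vertex. The \emph{square equation} for $(u,u')$ and $(z,z')$
is the following equation in $\FG$:
\begin{equation}\label{eq:square}
  [uz]\,[u'z]^{-1}=[uz']\,[u'z']^{-1}.
\end{equation}
In Section~\ref{sec:loops} we define a \emph{contraction} $\pi\to\pi'$ as the
deletion of the middle one of three consecutive loops that move the registers
in the same idempotent way. In Section~\ref{sec:characterization} we define from
$T$ a one-way transducer $S$.

\begin{thm}\label{thm:characterization}
The following properties are equivalent:
\begin{itemize}
\item[\PR1)] $T$ is one-way definable,
\item[\PR2)] the square equation holds for every complete path $uz$ and all
  contractions $u\to u'$ and $z\to z'$,
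\item[\PR3)] $S$ is equivalent to $T$.
\end{itemize}
\end{thm}

The implication \PR1 $\Rightarrow$ \PR2 is Proposition~\ref{prop:necessary},
the implication \PR2 $\Rightarrow$ \PR3 is Proposition~\ref{prop:sufficient},
and \PR3 $\Rightarrow$ \PR1 is trivial. To obtain Theorem~\ref{thm:main} it then
remains to build $S$ and to test \PR2.

\section{The structure of loops}\label{sec:loops}

The \emph{shape} of a path is the map that sends $j$ to the index of the
component of its update that contains $X_j$. Shapes compose along paths. They
are non-decreasing, so a shape is determined by its image and its
\emph{kernel}, the partition of its domain into intervals on which it takes the
same value. The \emph{rank} of a path is the size of the image of its shape. It
lies between $1$ and $n$, and it is at most the rank of any factor of the path.

\begin{defi}
A \emph{loop} is a non-empty path from a vertex to itself. Loops are
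\emph{alike} if they have the same vertex and the same shape $\sigma$, and
$\sigma\circ\sigma=\sigma$. A \emph{triple} is a path $e_1e_2e_3$ made of three
alike loops. A \emph{contraction} is a step
\[
  p\,e_1e_2e_3\,q\ \to\ p\,e_1e_3\,q
\]
between paths, where $e_1e_2e_3$ is a triple.
\end{defi}

\subsection*{Finding triples}
Let $N=3\cdot4^n\,|V|+2$ and $\bound=N^n$. The number $\bound$ is exponential.

\begin{lem}\label{lem:ramsey}
Every path of length $\bound$ contains a triple.
\end{lem}

\begin{proof}
Let $r_i$ be the largest rank of a factor of length $N^i$. Since
$n\ge r_0\ge\dots\ge r_n\ge1$, we have $r_i=r_{i+1}$ for some $i<n$. Take a
factor of length $N^{i+1}$ and rank $r_i$, and cut it into pieces
$b_1,\dots,b_N$ of length $N^i$. Every $b_s\cdots b_t$ with $s\le t$ has rank
exactly $r_i$, because it lies in that factor and contains a piece. Its shape
therefore has the same kernel as the shape of $b_s$, and the same image as the
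shape of $b_t$.

Colour each of the $N-1$ borders between pieces by its vertex, the image for
the piece before it, and the kernel for the piece after it. There are at most
$4^n|V|$ colours, so four borders have the same colour. They delimit three
consecutive loops $e_1,e_2,e_3$. The shapes of $e_1$, $e_2$, $e_3$ and $e_1e_2$
have the same kernel and image. Hence they are equal, and idempotent.
\end{proof}

\subsection*{Pumping loops}
A \emph{pumping family} is a sequence of paths of the form
$\big(p\,e\,(e'e)^i\,q\big)_{i\ge0}$, where $e$ and $e'$ are alike loops. Its
terms for $i=0$ and $i=1$ form a \emph{pumping pair}.

\begin{lem}\label{lem:pumping}
Let $(u_i)$ and $(z_j)$ be pumping families such that $u_0z_0$ is complete.
There is a fixed product, with factors of the forms $w$, $w^i$ and $w^j$ for
words $w\in\Gamma^*$, that equals $[u_iz_j]$ for all $i,j\ge0$.
\end{lem}

\begin{proof}
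Let $e,e'$ be alike loops of shape $\sigma$. Call a register $h$
\emph{transient} if $\sigma(h)\ne h$. By idempotency such an $h$ is not in the
image of $\sigma$, so $e$ resets it to a constant word $c_h$. The loop $e'e$
also has shape $\sigma$, and it resets $h$ to the same $c_h$. If $h$ is not
transient, the $h$-th component of the update of $e'e$ contains $X_h$, and all
its other variables are transient. Replacing these by their constants gives a
word $\alpha_hX_h\beta_h$ with $\alpha_h,\beta_h\in\Gamma^*$. For transient $h$
put $\alpha_h=\beta_h=\eps$.

Thus, whatever the contents $w_h$ of the registers after $e$, their contents
after $e(e'e)^i$ are $\alpha_h^i\,w_h\,\beta_h^i$, for all $i\ge0$. Apply this to
both families. The remaining parts of $u_iz_j$ only concatenate registers and
fixed words.
\end{proof}

The two sides of a contraction need not form a pumping pair, but they can be
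pumped to a common path.

\begin{lem}\label{lem:join}
If $\pi\to\pi'$, then there is a path $\pi''$ such that $(\pi,\pi'')$ and
$(\pi',\pi'')$ are pumping pairs.
\end{lem}

\begin{proof}
Let $\pi=p\,e_1e_2e_3\,q$ and $\pi'=p\,e_1e_3\,q$. The loops $e_1$ and $e_2e_3$
are alike, so
\[
  p\,e_1e_2\cdot e_3\,(e_1e_3)^i\cdot q
  \qquad\text{and}\qquad
  p\cdot e_1\,(e_2e_3\,e_1)^i\cdot e_3\,q
\]
are pumping families. They give $\pi$ and $\pi'$ for $i=0$, and they coincide
for $i=1$.
\end{proof}

\section{Combinatorics in the free group}\label{sec:combinatorics}

This section proves the implication \PR1 $\Rightarrow$ \PR2.

\begin{prop}\label{prop:necessary}
If $T$ is one-way definable, then \PR2 holds.
\end{prop}

A one-way transducer will give us the square equation for infinitely many terms
of two pumping families. The next lemma extends it to all terms.

\begin{lem}\label{lem:powers}
Let $g(i)$ be a fixed product in $\FG$ whose factors are constants or powers
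$w^i$, $w^{-i}$ of words $w\in\Gamma^*$. If $g(i)=1$ for infinitely many
$i\in\Nat$, then $g(i)=1$ for all $i\in\Nat$.
\end{lem}

\begin{proof}
For $w\in\Gamma^*$, the matrix $M(w)$ has non-negative integer entries and
determinant~$1$. Its trace is thus at least $2$, and its eigenvalues are real
and positive. By the Jordan form, each entry of $M(w)^{\pm i}$ is, as a function
of $i\in\Nat$, a finite sum of terms $c\,i^k\lambda^i$ with $\lambda>0$. The same
then holds for each entry of $M(g(i))-\mathrm{Id}$. Collect the terms of such an
entry that have the same pair $(\lambda,k)$. If some term remained, the one with
the lexicographically largest pair would dominate, and the entry would be
non-zero for all large $i$. So $M(g(i))=\mathrm{Id}$ for all $i$, and we
conclude since $M$ is injective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:necessary}]
Let $R$ be a one-way transducer equivalent to $T$, and let $(u_i)$ and $(z_j)$ be
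pumping families with $u_0z_0$ complete. Colour $i$ by the set of states that
$R$ can reach from an initial state on the word read by $u_i$. Colour $j$ by the
set of states from which $R$ can reach a final state on the word read by $z_j$.
Choose an infinite set $J_1$ of indices $i$ of one colour, and an infinite set
$J_2$ of indices $j$ of one colour.

Since $u_iz_j$ reads a word of $\dom(R)$, the two colours share a state $s$. For
$i\in J_1$, let $v_i$ be the output of a run from an initial state to $s$ on the
word read by $u_i$. For $j\in J_2$, let $w_j$ be the output of a run from $s$ to
a final state on the word read by $z_j$. Then $[u_iz_j]=v_iw_j$ by
Lemma~\ref{lem:paths}. So for $i,i'\in J_1$ and $j,j'\in J_2$ we have
\[
  [u_iz_j]\,[u_{i'}z_j]^{-1}=[u_iz_{j'}]\,[u_{i'}z_{j'}]^{-1},
\]
both sides being $v_iv_{i'}^{-1}$. By Lemma~\ref{lem:pumping}, we may apply
Lemma~\ref{lem:powers} to the quotient of the two sides, with any three of the
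indices fixed. Doing so for $i,i',j,j'$ in turn extends the equality to all of
$\Nat^4$. In particular, the square equation holds for pumping pairs.

For fixed $z,z'$, equation~\eqref{eq:square} can be written
$[uz]^{-1}[uz']=[u'z]^{-1}[u'z']$, so it defines an equivalence relation between
$u$ and $u'$. By Lemma~\ref{lem:join}, it therefore holds when $u\to u'$ and
$(z,z')$ is a pumping pair. For fixed $u,u'$, it also defines an equivalence
relation between $z$ and $z'$. A second use of Lemma~\ref{lem:join} gives \PR2.
\end{proof}

\section{The characterization}\label{sec:characterization}

We now define the one-way transducer $S$ and prove \PR2 $\Rightarrow$ \PR3.

Call a path \emph{short} if its length is less than $\bound$. For a short path
$\pi$ let $\red(\pi)=\pi$. For a path $\pi$ of length $\bound$, let $\red(\pi)$ be
the result of contracting the triple of $\pi$ whose four cut points come first
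in lexicographic order. Such a triple exists by Lemma~\ref{lem:ramsey}. In both
cases $\red(\pi)$ is short and has the same endpoints as $\pi$.

The \emph{summary} $\rho(z)$ of a suffix $z$ is defined from right to left by
\[
  \rho(\eps)=\eps,\qquad \rho(\tau z)=\red(\tau\,\rho(z))
  \quad\text{for an edge }\tau.
\]
It is a short suffix, obtained from $z$ by a sequence of contractions, and every
short suffix is its own summary. The \emph{class} of $z$ is the set of suffixes
with the same summary as $z$.

\subsection*{From the square equation to equal remainders}
Let $uz$ be a complete path. If $u$ is non-empty, let $\com(u,z)$ be the longest
common prefix of the words $[uz']$, for $z'$ in the class of $z$. If $u$ is
empty, let $\com(u,z)=\eps$. In both cases define the word $\rest(u,z)$ by
\[
  [uz]=\com(u,z)\ \rest(u,z).
\]
Thus $\com(u,z)$ can be emitted by a device that knows $u$ and the summary of
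$z$, and $\rest(u,z)$ is what it has left to emit.

\begin{lem}\label{lem:rest}
Assume \PR2. If $uz$ is complete and $u\to u'$, then $\rest(u,z)=\rest(u',z)$.
\end{lem}

\begin{proof}
Let $z$ range over one class. Every such $z$ contracts in several steps to the
same summary, so by \PR2 the element $[uz][u'z]^{-1}$ does not depend on $z$.
Neither do $\com(u,z)$ and $\com(u',z)$. Hence there is $g\in\FG$ such that
\[
  \rest(u,z)=g\ \rest(u',z)\qquad\text{for all $z$ in the class.}
\]
As $u$ and $u'$ are non-empty, the words $\rest(u,z)$ have no non-empty common
prefix, and neither have the words $\rest(u',z)$. Write $g$ as a reduced word.
If $g$ ended with an inverse letter $a^{-1}$, this letter would have to cancel,
so every $\rest(u',z)$ would begin with $a$. If $g$ ended with a letter of
$\Gamma$, nothing would cancel, so every $\rest(u,z)$ would begin with $g$. Both
are impossible, and therefore $g=1$.
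\end{proof}

\subsection*{From equal remainders to a one-way transducer}
The transducer $S$ guesses a complete path. It remembers a contracted version of
the part already read, and it guesses the summary of the part to come.

Formally, the states of $S$ are the pairs $(x,y)$ of short paths such that $xy$
is complete. A state is initial if $x$ is empty, and final if $y$ is empty. For
every complete path $x\tau y$, where $x,y$ are short and $\tau$ is an edge, $S$
has a right-moving transition
\[
  \big(x,\ \red(\tau y)\big)\ \longrightarrow\ \big(\red(x\tau),\ y\big)
\]
that reads the letter of $\tau$ and outputs the word $w$ given by
\begin{equation}\label{eq:output}
  \com(x\tau,y)=\com(x,\tau y)\ w .
\end{equation}
This word exists. Indeed, if $z$ is in the class of $y$, then $\tau z$ is in the
class of $\tau y$, so $[x\tau z]$ begins with $\com(x,\tau y)$.

\begin{prop}\label{prop:sufficient}
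If \PR2 holds, then $S$ is equivalent to $T$.
\end{prop}

\begin{proof}
Consider a successful run of $S$, with states $(x_0,y_0),\dots,(x_m,y_m)$, edges
$\tau_1,\dots,\tau_m$ and outputs $w_1,\dots,w_m$. Put
$z_i=\tau_{i+1}\cdots\tau_m$. Since $\red$ preserves endpoints, $z_0$ is a
complete path. We have $x_0=\eps$ and $x_i=\red(x_{i-1}\tau_i)$, and downward
induction gives $y_i=\rho(z_i)$. Conversely, these formulas turn any complete
path into a successful run of $S$. So $\dom(S)=\dom(T)$ by
Lemma~\ref{lem:paths}.

The word $\com(u,z)$ depends on $z$ only through its class. Hence
equation~\eqref{eq:output} and then Lemma~\ref{lem:rest} give
\[
  \rest(x_{i-1},z_{i-1})=w_i\ \rest(x_{i-1}\tau_i,z_i)=w_i\ \rest(x_i,z_i).
\]
Moreover $\rest(x_0,z_0)=[z_0]$ because $x_0$ is empty, and
$\rest(x_m,z_m)=\eps$ because the empty suffix is alone in its class. Therefore
$w_1\cdots w_m=[z_0]$, which is the output of $T$.
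\end{proof}

This completes the proof of Theorem~\ref{thm:characterization}.

\section{Complexity of the construction and of the test}\label{sec:complexity}

\begin{prop}\label{prop:construction}
The transducer $S$ can be constructed in \cls{2ExpTime}.
\end{prop}

\begin{proof}
There are doubly exponentially many paths of length at most $2\bound$. We can
list them, and compute $\red$ by trying all cut points. It remains to compute
$\com(u,z)$ for a complete path $uz$ of length at most $2\bound$, with $u$
non-empty.

The length $K$ of $[uz]$ is exponential, and $|\com(u,z)|\le K$. So only the
first $K$ letters of the words $[uz']$ matter, and we may truncate every register
to its first $K$ letters after each update. Consider the graph whose nodes are
the pairs $(y,\bar w)$, where $y$ is a short suffix and $\bar w$ is a tuple of
truncated registers of the width at which $y$ begins. For every suffix $\tau y$
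with $\tau$ an edge and $y$ short, it has arcs from $(\red(\tau y),\bar w)$ to
$(y,\bar w')$, where $\bar w'$ is the truncated result of applying the update of
$\tau$ to $\bar w$. This graph has doubly exponential size.

Start from the node formed by $\rho(z)$ and the truncated registers after $u$.
The walks from there to nodes $(\eps,w)$ spell exactly the suffixes $z'$ in the
class of $z$, and $w$ is then the truncation of $[uz']$. A graph search lists
these words $w$, and $\com(u,z)$ is their longest common prefix.
\end{proof}

\begin{prop}\label{prop:test}
Property \PR2 can be decided in \cls{PSpace}.
\end{prop}

\begin{proof}
A \emph{test} is a complete path factorized as
$p\,e_1e_2e_3\,q\,d_1d_2d_3\,r$, where $e_1e_2e_3$ and $d_1d_2d_3$ are triples. Let
$\pi_1,\pi_2,\pi_3,\pi_4$ be obtained from it by deleting, respectively, nothing,
$e_2$, $d_2$, and both. Put $M_i=M([\pi_i])$ and
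\[
  D=M_1M_2^{-1}-M_3M_4^{-1}.
\]
Since $M$ is injective, \PR2 says that $D=0$ for every test. Inverses are
computed by the linear formula
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)^{-1}
=\left(\begin{smallmatrix}d&-b\\-c&a\end{smallmatrix}\right)$.

\smallskip\noindent\emph{Reading a test.}
We write a test as a word, by tagging each edge with the number, from $1$ to $9$,
of its factor. These words are recognized by a deterministic automaton $A$ that
stores the current vertex and tag, the shape of the part of the current factor
read so far, and the vertex and shape of the first loop of the current triple.
The states of $A$ have polynomial size, and its transitions are computable in
polynomial time.

While reading, we maintain the registers of the four paths $\pi_i$, each path
ignoring the edges deleted from it. We pad each tuple with empty words to $n$
registers, and we store a register $w$ as the matrix $M(w)$. At the end of a test,
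the first registers of the four tuples are $M_1,\dots,M_4$.

\smallskip\noindent\emph{Bounding the length of a test.}
A \emph{monomial} is a product, possibly empty, of at most one entry from each of
the $4n$ stored matrices. There are $m=5^{4n}$ monomials. Each new matrix is a
product of constant matrices and old ones, and no old matrix is used twice in a
step. Hence reading a tagged edge $\gamma$ transforms the vector of all monomials
by a linear map $\mu_\gamma$ that depends only on $\gamma$. The entries of $D$ are
fixed linear forms in the final vector.

For a state $s$ of $A$, let $W_i(s)\subseteq\mathbb Q^m$ be the span of the
vectors obtained from the words of length at most $i$ that lead $A$ to $s$. Then
\[
  W_{i+1}(s')=W_i(s')+\sum_{s\xrightarrow{\gamma}s'}\mu_\gamma\big(W_i(s)\big).
\]
So the spaces are all stationary as soon as one step changes none of them. The
sum of their dimensions is at most $\ell=m|A|$, where $|A|$ is the number of
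states of $A$, and hence they are stationary from step $\ell$ on. Consequently,
if $D\ne0$ for some test, then $D\ne0$ for a test of length at most $\ell$. The
number $\ell$ is exponential.

\smallskip\noindent\emph{Bounding the numbers.}
For such a test the words $[\pi_i]$ have exponential length, so the entries of
$D$ have at most $b$ bits, for some exponential $b$. A non-zero entry has at most
$b$ prime divisors. It is thus non-zero modulo one of the first $b+1$ primes, and
by Chebyshev's bound these primes have $O(\log b)$ bits.

The algorithm guesses a modulus of this polynomial size. It then guesses a word,
one tagged edge at a time, and keeps only the state of $A$ and the residues of the
$4n$ matrices. It accepts if $A$ accepts and the residue of $D$ is non-zero. It
uses polynomial space, and it has an accepting computation exactly when \PR2
fails. Savitch's theorem concludes the proof.
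\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Decide \PR2 by Proposition~\ref{prop:test}. If it holds, construct $T'=S$ by
Proposition~\ref{prop:construction}. By Theorem~\ref{thm:characterization}, $T$ is
then one-way definable and equivalent to $T'$. If it fails, let $T'$ be a one-way
transducer with empty domain. In that case $T$ is not one-way definable, so in
particular $\dom(T)\ne\emptyset=\dom(T')$. This gives (1) and (2). The equality
$\dom(T')=\dom(T)$ is equivalent to \PR2, which gives (3).
\end{proof}

\section{Conclusions}\label{sec:conclusions}

A functional two-way transducer is one-way definable exactly when any two
disjoint contractions satisfy the square equation. This gives the theorem
of~\cite{BGMP18} with an optimal construction for all two-way transducers and,
with the lower bound of~\cite{FGRS13}, the \cls{PSpace}-completeness of the
decision problem.

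The proof is short because the one-way transducer does not imitate the order in
which the two-way run produces its output. It only compares outputs of complete
runs, so the periodicities that make a simulation possible never have to be
located. It would be interesting to know whether equations of the same kind
characterize the functions computed with a given number of sweeps.

\end{document}
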